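\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\oE}{\overline E}
\newcommand{\oEG}{\overline{EG}}
\newcommand{\bs}{\partial_{Stab}G}
\newcommand{\st}{\operatorname{st}}

\title{\textbf{Boundaries of Complexes of Groups via Ultrapowers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Martin's combination theorem, which produces an $E\cZ$-structure for the fundamental group of an acylindrical non-positively curved complex of groups. The limit of a sequence is read off from its position in an ultrapower of the universal cover, and the topology is recovered from these limits. Martin's combination theorem for hyperbolic groups follows.
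\end{abstract}

An $E\cZ$-structure is an equivariant compactification of a classifying space for proper actions, modelled on the compactification of a Rips complex by the Gromov boundary \cite{BM}. The notion comes from work of Bestvina \cite{Be}, Farrell--Lafont \cite{FL} and Dranishnikov \cite{Dr}. Martin \cite{Ma} showed that such structures can be assembled over a complex of groups. The purpose of this article is to simplify his proof.

Let $G(\cY)$ be a non-positively curved complex of groups over a finite $M_\kappa$-simplicial complex $Y$, $\kappa\le0$. Its fundamental group $G$ acts cocompactly and without inversion on the universal cover $X$, a CAT(0) simplicial complex. The stabilisers $G_\sigma$ of the simplices of $X$ are the conjugates of the local groups. Let $\cF$ be the family of finite intersections of these stabilisers, and $\cF_\sigma$ the family of finite intersections of the $G_\tau$ with $\tau\supset\sigma$. We write $\Lambda H$ for the limit set of a subgroup $H$, and consider the formula
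\begin{equation}\tag{$*$}
\Lambda H_1\cap\Lambda H_2=\Lambda(H_1\cap H_2).
\end{equation}

\begin{thm}[Combination Theorem for Boundaries of Groups]\label{main}
Let $(\oE_\sigma,\partial G_\sigma)$ be an $E\cZ$-complex of spaces compatible with $G(\cY)$ (see Section~\ref{data}). Assume:
\begin{itemize}
\item[$(i)$] \emph{Acylindricity.} The subsets of $X$ with infinite pointwise stabiliser have uniformly bounded diameter.
\item[$(ii)$] \emph{Limit set property.} For $\sigma\subset\tau$ we have $\partial G_\tau=\Lambda G_\tau$ in $\partial G_\sigma$, and $(*)$ holds in $\partial G_\sigma$ for $H_1,H_2\in\cF_\sigma$.
\item[$(iii)$] \emph{Convergence property.} For $\sigma\subset\tau$ and $g_n\in G_\sigma$ in distinct cosets of $G_\tau$, a subsequence of $(g_n\oE_\tau)$ converges uniformly to a point of $\oE_\sigma$.
\item[$(iv)$] \emph{Finite height.} For $\sigma\subset\tau$, there is a bound on the number of distinct cosets $g_iG_\tau\subset G_\sigma$ with $\bigcap g_iG_\tau g_i^{-1}$ infinite.
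\end{itemize}
Then $G$ has an $E\cZ$-structure $(\oEG,\partial G)$ such that:
\begin{itemize}
\item[$(ii')$] each $\oE_\sigma$ embeds equivariantly in $\oEG$, with $\partial G_\sigma$ mapped onto $\Lambda G_\sigma$;
\item[$(iii')$] these embeddings have the convergence property;
\item[$(iv')$] each $G_\sigma$ has finite height in $G$;
\item[$(v')$] $(*)$ holds in $\partial G$ for all $H_1,H_2\in\cF$ if and only if it holds in each $\partial G_\sigma$ for the members of $\cF$ contained in $G_\sigma$.
\end{itemize}
\end{thm}

This is the main theorem of \cite{Ma}, with one correction. There, hypothesis $(ii)$ is printed as above, and $(*)$ is asserted for all of $\cF$ without a proviso. The proof, however, applies $(ii)$ to the stabiliser of an arbitrary edge path \cite[Lemma 3.12]{Ma}, and thus uses the wider local hypothesis appearing in $(v')$. With that reading, Theorem~\ref{main} gives all of Martin's conclusions. With the printed reading it gives all but this one formula, and Section~\ref{example} shows that the formula can then fail.

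\begin{thm}[Combination Theorem for Hyperbolic Groups]\label{hyp}
Suppose that $G(\cY)$ is simple and strictly developable, that its local groups are hyperbolic and its local maps are quasiconvex embeddings, that $X$ is hyperbolic, and that the action is acylindrical. Then $G$ is hyperbolic and the local groups are quasiconvex in $G$.
\end{thm}

The space $EG$, the set $\partial G$ and the notion of domain used below are Martin's, and extend Dahmani's construction for graphs of groups \cite{Da}. Like Martin, we conclude with the criteria of Bestvina--Mess \cite{BM} and Bowditch \cite{Bo}. Most of the work in \cite{Ma} goes into the topology. Neighbourhoods are built from nested families of open sets and controlled by crossing, reattachment, refinement and star lemmas. The basis axioms, separation and regularity are then checked for each pair of types of points. The extensions in \cite{PP,MO,Al} follow that scheme.

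Here one observation replaces this apparatus. The complex $X$ is convex in its ultrapower $X^\omega$, and each component of $X^\omega\setminus X$ determines a boundary point of a stabiliser. This assigns a limit to every sequence, independently of any base point, and these limits define a compact metrisable topology. Describing a compact space by its ultrafilter limits is an old idea \cite{Man}, and ultrafilters were applied to CAT(0) boundaries in \cite{GS}. We also use a fixed point argument, Lemma~\ref{fix}, which bounds the domains and supplies the conical limit points. No result of \cite{Ma} is assumed.

Section 1 constructs $EG$ and the set $\partial G$. Section 2 defines limits of sequences, and Section 3 the topology. Theorem~\ref{main} is proved in Section 4 and Theorem~\ref{hyp} in Section 5. Section 6 contains the example, on which nothing else depends.

\medskip\noindent\textbf{Notations.} We fix $o\in X$ and give $\overline X=X\cup\partial X$ the cone topology. The carrier of $x\in X$ is $\sigma_x$, the open star of $\sigma$ is $\st(\sigma)$, and $t_v$ is the barycentric coordinate of a vertex $v$. The open sets
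\[B_v=\{t_v>1/(\dim X+2)\}\subset\st(v)\]
cover $X$. In a connected $M_\kappa$-complex with finitely many shapes, the $t_v$ are uniformly Lipschitz, the metric is complete and geodesic, and a geodesic of bounded length consists of boundedly many segments, each lying in a simplex \cite[I.7.19, I.7.28]{BH}. A family of subsets of a compact metric space is \emph{null} if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$.

\section{Construction of $EG$ and $\partial G$.}

\subsection{$E\cZ$-structures.}

\begin{definition}
An \emph{$E\cZ$-structure} for a group $\Gamma$ is a compact metrisable $\Gamma$-space $\oE=E\sqcup Z$ such that:
\begin{itemize}
\item $\oE$ is finite-dimensional, contractible and locally contractible, hence an absolute retract;
\item $Z$ is a $\cZ$-set: it is closed, and $U\setminus Z\to U$ is a homotopy equivalence for every open $U$;
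\item $E$ is a CW complex with a proper cocompact cellular action, and $E^H$ is contractible for every finite $H\le\Gamma$;
\item the translates of any compact subset of $E$ form a null family (compact sets \emph{fade at infinity}).
\end{itemize}
\end{definition}

If the $g_n$ are distinct and $g_ne$ converges for some $e\in E$, then the limit lies in $Z$ and does not depend on $e$. The limits obtained with $g_n\in H$ form $\Lambda H$, which is nonempty exactly when $H$ is infinite. Also $\Lambda\Gamma=Z$.

\begin{lem}[Bestvina--Mess {\cite[Proposition 2.1]{BM}}]\label{bm}
Let $M$ be a finite-dimensional compact metrisable space and $Z$ a closed nowhere dense subset such that $M\setminus Z$ is an ANR. Suppose that for each $k\ge0$, each neighbourhood $U$ of a point $z\in Z$ contains a neighbourhood $V$ of $z$ such that every map $S^k\to V\setminus Z$ extends to a map $B^{k+1}\to U\setminus Z$. Then $M$ is an ANR and $Z$ is a $\cZ$-set.
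\end{lem}

\begin{lem}\label{fix}
Let $E\sqcup Z$ be an $E\cZ$-structure for $\Gamma$, and let $e\in E$, $\xi\in Z$. There are distinct $g_n\in\Gamma$ such that $g_ne$ and $g_n\xi$ converge to different points.
\end{lem}

\begin{proof}
Otherwise the pairs $\{ge,g\xi\}$ form a null family. For each closed cell $c$ of $E$, choose $g_c\in\Gamma$ carrying $c$ into a fixed finite subcomplex. We build a homotopy $h:E\times[0,1]\to\oE$ from the constant map $e$ to the constant map $\xi$ such that the sets $g_ch(c\times[0,1])$ form a null family.

Suppose $h$ is defined over the $(k-1)$-skeleton. When cells $c,c'$ meet, $g_cg_{c'}^{-1}$ lies in a fixed finite subset of $\Gamma$, which acts equicontinuously. Hence, as $c$ ranges over the $k$-cells, the images under $g_ch$ of the boundaries of $c\times[0,1]$ form a null family; for $k=0$ this is our assumption. Since $\oE$ is contractible and uniformly locally contractible, these spheres bound a null family of balls. This extends $h$ over the $k$-skeleton.

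The set $g_ch(c\times[0,1])$ contains $g_c\xi\in Z$, whereas $g_cc$ stays in a compact subset of $E$. So $h(c\times[0,1])$ misses $c$ for all but finitely many $c$. Choose a compactly supported $\phi:E\to[0,1]$ equal to $1$ on the exceptional cells. The map $x\mapsto h(x,\phi(x))$, extended by $e$ on $Z$, is a continuous self-map of $\oE$ without fixed points. A compact absolute retract has no such map.
\end{proof}

\subsection{The classifying space.}\label{data}

A compatible $E\cZ$-complex of spaces consists of $E\cZ$-structures for the local groups, with embeddings that are equivariant for the local maps and commute up to the twisting elements. Lifted to $X$, it amounts to the following data:
\begin{itemize}
\item an $E\cZ$-structure $\oE_\sigma=E_\sigma\sqcup\partial G_\sigma$ for each $G_\sigma$;
\item an action of $G$ on $\coprod\oE_\sigma$ that covers the action on simplices and extends the actions of the $G_\sigma$;
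\item embeddings $\oE_\tau\to\oE_\sigma$ for $\sigma\subset\tau$, compatible with $G$ and with composition, which send $E_\tau$ to $E_\sigma$ and $\partial G_\tau$ to $\partial G_\sigma$.
\end{itemize}
As is implicit in \cite{Ma}, the maps between CW complexes are cellular. We write the embeddings as inclusions. The simplices containing $\sigma$ fall into finitely many $G_\sigma$-orbits, so $(iii)$ says that the family $(\oE_\tau)_{\tau\supset\sigma}$ is null in $\oE_\sigma$. By properness and cocompactness, a compact subset of $E_\sigma$ meets only finitely many $E_\tau$.

Let $EG=\{(x,e): x\in X,\ e\in E_{\sigma_x}\}$, topologised as a quotient of $\coprod\sigma\times E_\sigma$, and let $p:EG\to X$ be the projection. This is a locally finite CW complex with finitely many orbits of cells and finite cell stabilisers, so the action is proper and cocompact. Put
\[O_\sigma=p^{-1}(\st(\sigma)),\qquad r_\sigma:O_\sigma\to E_\sigma,\quad (x,e)\mapsto e.\]
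Moving $x$ linearly to the barycentre $b_\sigma$, with $e$ fixed, shows that $r_\sigma^{-1}(W)\to W$ is a homotopy equivalence for every open $W\subset E_\sigma$. In particular $O_\sigma$ is contractible.

For a finite subgroup $H$, the set $X^H$ is a nonempty convex subcomplex. It is therefore contractible, also in the weak topology \cite{Do}. The sets $O_v^H$ form an open cover of $EG^H$ with nerve $X^H$, and their nonempty intersections $O_\sigma^H\simeq E_\sigma^H$ are contractible. By the nerve theorem \cite[4G.3]{Ha}, $EG^H$ is contractible. Thus $EG$ is a cocompact classifying space for proper actions.

\subsection{Domains.}

Consider the $M_\kappa$-complex whose simplices are the pairs $(\sigma,\xi)$ with $\xi\in\partial G_\sigma$, the faces of $(\sigma,\xi)$ being the $(\sigma',\xi)$ with $\sigma'\subset\sigma$. Let $\bs$ be its set of components. Equivalently, $\bs$ is obtained by gluing the sets $\partial G_\sigma$ along the given embeddings. The image in $X$ of a component $\xi$ is its \emph{domain} $D(\xi)$.

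\begin{prop}\label{domain}
Each $\partial G_\sigma$ injects into $\bs$. Domains are convex subcomplexes with a uniformly bounded number of simplices.
\end{prop}

\begin{proof}
Fix $(\sigma,\xi)$ and let $T$ be the set of $\tau\supset\sigma$ with $\xi\in\partial G_\tau$. By $(ii)$, any finite intersection of the $G_\tau$, $\tau\in T$, has $\xi$ in its limit set and so is infinite. By $(iv)$, the cardinality of $T$ is uniformly bounded. Put $H=\bigcap_{\tau\in T}G_\tau$. If $H$ fixes $\tau\supset\sigma$, then $\xi\in\Lambda H\subset\partial G_\tau$. Hence the open star of $(\sigma,\xi)$ maps isomorphically onto the open star of $\sigma$ in the convex subcomplex $X^H$.

It follows that each component maps to $X$ by a local isometry. Local geodesics of $X$ are geodesics, so this map is an isometric embedding with convex image. This proves injectivity and convexity.

Let $v_0,\dots,v_k$ be an edge path in $D(\xi)$. We claim that for each $j$ there are distinct elements $g_n$ fixing $v_0,\dots,v_j$ such that $g_ne$ and $g_n\xi$ have different limits in $\oE_{v_j}$, for $e\in E_{v_j}$. For $j=0$ this is Lemma~\ref{fix}. For the inductive step, let $\tau=[v_j,v_{j+1}]$ and take $e\in E_\tau$. The diameters of the $g_n\oE_\tau$ are bounded below, so by $(iii)$ we may pass to a subsequence on which $g_n\tau$ is constant. The elements $g_1^{-1}g_n$ then fix $\tau$ as well, and the two limits are different in $\oE_\tau\subset\oE_{v_{j+1}}$.

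So every edge path in $D(\xi)$ has infinite stabiliser, and $(i)$ bounds the diameter of $D(\xi)$. Any two of its vertices are then joined in $D(\xi)$ by an edge path of bounded length. Together with the bound on $T$, this bounds the number of simplices.
\end{proof}

We regard $\partial G_\sigma$ as a subset of $\bs$, so that $\xi\in\partial G_\sigma$ means $\sigma\subset D(\xi)$. Define the $G$-sets
\[\partial G=\bs\sqcup\partial X,\qquad\oEG=EG\sqcup\partial G.\]
For $x\in X$ and $e\in\oE_{\sigma_x}$, let $[x,e]$ be the point $(x,e)\in EG$ if $e\in E_{\sigma_x}$, and the point $e\in\bs$ otherwise. We say that $[x,e]$ \emph{lies over} $x$, and that a point of $\partial X$ lies over itself. Thus $\xi\in\bs$ lies over every point of $D(\xi)$.

\section{The geometry of the ultrapower.}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. From now on, limits of sequences are taken along $\omega$. The words \emph{bounded}, \emph{constant} and \emph{almost every} (a.e.)\ also refer to $\omega$, and a sequence in $\partial X$ counts as unbounded.

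\subsection{The complex $X^\omega$.}

Let $X^\omega$ be the $M_\kappa$-simplicial complex whose simplices are the bounded sequences $(\sigma_n)$ of simplices of $X$, up to equality a.e. Face relations and shapes are those that hold a.e. The constant sequences form a subcomplex, which we identify with $X$.

A bounded sequence of points $x_n\in X$ has a limit $x_\omega$ in the closed simplex $(\sigma_{x_n})$, obtained by taking limits of barycentric coordinates. Every point of $X^\omega$ arises in this way. If $x_\omega$ lies in the open star of $(\sigma_n)$, then $x_n\in\st(\sigma_n)$ a.e. Moreover
\[d(x_\omega,y_\omega)=\lim d(x_n,y_n).\]
Indeed, a broken geodesic from $x_\omega$ to $y_\omega$ is a limit of broken geodesics from $x_n$ to $y_n$, with converging lengths. Conversely, the geodesics $[x_n,y_n]$ cross boundedly many simplices, so they converge to a broken geodesic of the limiting length. Thus $X^\omega$ is the metric ultralimit of $X$. It is CAT(0) \cite[II.3.10]{BH}, and $X$ is a complete convex subcomplex.

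For an unbounded sequence $x_n\in\overline X$, the geodesics $[o,x_n]$ converge to a ray of $X^\omega$, whose endpoint we denote by $x_\omega\in\partial X^\omega$. This point does not change if $o$ or the $x_n$ are moved a bounded distance, or if $(x_n)$ is replaced by an unbounded sequence $y_n\in[o,x_n]$. For $\eta\in\partial X$, we have $x_\omega=\eta$ exactly when $x_n\to\eta$ in $\overline X$.

\subsection{The labelling lemma.}

\begin{lem}[labelling lemma]\label{label}
There is a $G$-map $\ell:\overline{X^\omega}\setminus X\to\partial G$, equal to the identity on $\partial X$ and with values in $\bs$ elsewhere, with the following properties.
\begin{itemize}
\item[$(a)$] $\ell$ is constant on every geodesic segment or ray that misses $X$, endpoints included.
\item[$(b)$] On a simplex $\tau=(\tau_n)$ not contained in $X$, $\ell$ takes a single value $\ell(\tau)$ off $X$. If $\tau$ has a face $\sigma\subset X$, then the sets $\oE_{\tau_n}$ converge in $\oE_\sigma$ to $\ell(\tau)$, and $\ell(\tau)\in\partial G_\sigma$.
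\item[$(c)$] If $y\ne b$ and $[b,y]\cap X=\{b\}$, then $b\in D(\ell(y))$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\tau\not\subset X$ have a face $\sigma\subset X$. The sequence $(\tau_n)$ is not constant, so by $(iii)$ the sets $\oE_{\tau_n}$ converge to a point $\ell_0(\tau)$. It lies in $\partial G_\sigma$, because they leave every compact subset of $E_\sigma$. It does not depend on $\sigma$, since it can be computed in the largest such face $\tau\cap X$. If $\tau\subset\tau'$, then $\oE_{\tau'_n}\subset\oE_{\tau_n}$, so $\ell_0(\tau')=\ell_0(\tau)$.

Let $W\subset X^\omega$ be the union of the open stars of the vertices of $X$. We have shown that $y\mapsto\ell_0(\sigma_y)$ is locally constant on $W\setminus X$. The set $W$ contains the closed $\varepsilon$-neighbourhood of $X$ for some $\varepsilon>0$. Let $\pi:X^\omega\to X$ be the nearest point projection. For $y\in X^\omega\setminus X$, let $y'$ be the point of $[\pi(y),y]$ at distance $\min(\varepsilon,d(y,X))$ from $X$, and put $\ell(y)=\ell_0(\sigma_{y'})$. Since $y\mapsto y'$ is continuous, $\ell$ is locally constant on $X^\omega\setminus X$.

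This gives $(a)$ for segments. It gives $(b)$ because $\tau\setminus X$ is connected and its interior points near $\sigma$ have label $\ell_0(\tau)$. For $(c)$, apply $(b)$ to the carrier of a point of $(b,y]$ close to $b$.

By convexity, a ray either ends in $X$, and so defines a point of $\partial X$, or has a tail missing $X$. In the second case $\ell$ has a constant value $\xi$ on the tail. By $(c)$, $\pi$ maps the tail into the bounded set $D(\xi)$, so its distance to $X$ tends to infinity. Any asymptotic ray is therefore eventually joined to it by segments missing $X$, and has the same eventual label. We assign this label to the endpoint.
\end{proof}

\subsection{Limits of sequences.}

Let $(z_n)$ be a sequence in $\oEG$. Choose $x_n$ such that $z_n$ lies over $x_n$, and write $z_n=[x_n,e_n]$ when $x_n\in X$. Define
\[
\lambda(z_n)=\begin{cases}
[x_\omega,\lim e_n]&\text{if }\sigma_{x_n}=\sigma\text{ a.e., the limit being taken in }\oE_\sigma,\\
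\ell(\tau)&\text{if }\tau=(\sigma_{x_n})\text{ is bounded and not constant},\\
\ell(x_\omega)&\text{if }(x_n)\text{ is unbounded}.
\end{cases}
\]

\begin{lem}\label{limit}
The point $\lambda(z_n)$ does not depend on the choice of the $x_n$. Moreover:
\begin{itemize}
\item[$(a)$] If $x_\omega\notin X$, then $\lambda(z_n)=\ell(x_\omega)$.
\item[$(b)$] Suppose $x_n\in\st(\sigma)$ a.e., and let $e=\lim e_n\in\oE_\sigma$. Then $\lambda(z_n)=e$ if $e\in\partial G_\sigma$. Otherwise $x_\omega\in X$ and $\lambda(z_n)=(x_\omega,e)\in EG$.
\item[$(c)$] If $(\sigma_n)$ is not constant, then $\lambda$ has the same value on all sequences with $x_n\in\st(\sigma_n)$.
\end{itemize}
\end{lem}

In $(b)$, the pair $(x_\omega,e)$ makes sense because $e$ belongs to $E_\tau$, where $\tau$ is spanned by $\sigma$ and $\sigma_{x_\omega}$.

\begin{proof}
For a given choice of the $x_n$, assertions $(a)$ and $(b)$ follow from the definition and Lemma~\ref{label}$(b)$. In $(c)$, if $(\sigma_n)$ is unbounded then $x_\omega$ depends only on $(\sigma_n)$. If it is bounded, it is a face of $\tau=(\sigma_{x_n})$, so $\ell(\tau)=\ell((\sigma_n))$.

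A choice is involved only when $z_n\in\bs$. Two choices are then joined by geodesics $c_n:[0,1]\to D(z_n)$ of bounded length. If they are unbounded, both give the same $x_\omega$. Otherwise let $\lambda_t$ be the value computed from $(c_n(t))$. Near a parameter $t$ with $c_\omega(t)\notin X$, it is constant by $(a)$. Near a parameter with $c_\omega(t)\in X$, the path $c_\omega$ stays in the open star of a vertex $v$ of $X$, and by $(b)$ the value is the limit of $(z_n)$ in $\partial G_v$. So $\lambda_t$ is locally constant, hence constant.
\end{proof}

The map $\lambda$ is $G$-equivariant, does not depend on $o$, and sends a constant sequence to its value.

\section{The topology of $\oEG$.}

\subsection{Compactness and metrisability.}

The \emph{shadow} of a vertex $v$ is the set of points of $\oEG$ lying over some $x\in\overline X$ such that $[o,x]$ meets $B_v$. Exhaust the vertices of $X$ by finite sets $V_1\subset V_2\subset\cdots$, and choose a metric $d_v$ on each $\oE_v$.

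\begin{definition}
Points $z,z'\in\oEG$ are \emph{$i$-close} if, for some vertex $v$, one of the following holds:
\begin{itemize}
\item[(A)] $v\notin V_i$, and $z,z'$ lie in the shadow of $v$;
\item[(B)] $z=[x,e]$ and $z'=[x',e']$, where $x,x'\in\st(v)$ and $d_v(e,e')<1/i$, and either $d(x,x')<1/i$ or one of $e,e'$ lies in $\partial G_v$.
\end{itemize}
\end{definition}

These relations are reflexive and symmetric, and they decrease as $i$ grows.

\begin{lem}\label{close}
\begin{itemize}
\item[$(a)$] If $z_n$ and $z'_n$ are $n$-close for all $n$, then $\lambda(z_n)=\lambda(z'_n)$.
\item[$(b)$] For any $(z_n)$ and any $i$, a.e.\ term is joined to $\lambda(z_n)$ by two $i$-close steps.
\end{itemize}
\end{lem}

\begin{proof}
$(a)$ Let $v_n$ be the vertices given by the definition. If (B) holds a.e., apply Lemma~\ref{limit}$(b)$ or $(c)$, according as $(v_n)$ is constant or not.

If (A) holds a.e., then $(v_n)$ is not constant, so $v_\omega\notin X$. We show that $\lambda(z_n)=\ell(v_\omega)$; the same then holds for $(z'_n)$. Take $z_n$ over $x_n$ and $y_n\in[o,x_n]\cap B_{v_n}$. If $(v_n)$ is unbounded, then $x_\omega=y_\omega=v_\omega$. Otherwise $v_\omega$ is a vertex of the carrier of $y_\omega$, so $y_\omega\notin X$ and $\ell(y_\omega)=\ell(v_\omega)$. By convexity of $X$, the part $[y_\omega,x_\omega]$ of $[o,x_\omega]$ misses $X$. Hence $\ell(x_\omega)=\ell(y_\omega)$.

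$(b)$ Put $z=\lambda(z_n)$. If $x_\omega\in\partial X$, the ray $[o,x_\omega]$ meets some $B_v$ with $v\notin V_i$. So does a.e.\ $[o,x_n]$, and (A) holds for $z_n$ and $z$. If $x_\omega$ lies in the open star in $X^\omega$ of a vertex $v$ of $X$, then Lemma~\ref{limit}$(b)$ shows that (B) holds a.e.\ for $z_n$ and $z$.

In the remaining case, the sum of the coordinates $t_v$ over the vertices $v$ of $X$ passes from $1$ to $0$ along $[o,x_\omega]$. Choose a point $y$ of this geodesic where the sum is positive but less than $1/(\dim X+2)$. Then $y$ lies in the open star of a vertex of $X$, and also in $B_w$ for a vertex $w=(w_n)$ outside $X$. Write $y=y_\omega$ with $y_n\in[o,x_n]$, and choose $z'_n$ over $y_n$. For a.e.\ $n$, both $z_n$ and $z'_n$ lie in the shadow of $w_n\notin V_i$. Since $\lambda(z'_n)=\ell(y)=\ell(x_\omega)=z$, the previous case shows that a.e.\ $z'_n$ is $i$-close to $z$.
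\end{proof}

\begin{thm}\label{top}
There is a compact metrisable topology on $\oEG$ in which $\lim z_n=\lambda(z_n)$ for every sequence. The group $G$ acts by homeomorphisms.
\end{thm}

\begin{proof}
Let $U_i$ be the set of pairs joined by four $i$-close steps. For each $i$ there is $j$ with $U_j\circ U_j\subset U_i$. Otherwise we could choose pairs $(z_n,z'_n)\notin U_i$ joined by eight $n$-close steps. Lemma~\ref{close}$(a)$ would give $\lambda(z_n)=\lambda(z'_n)$, and Lemma~\ref{close}$(b)$ would then put a.e.\ pair in $U_i$. Applied to constant sequences, Lemma~\ref{close}$(a)$ also shows that $\bigcap U_i$ is the diagonal.

So the $U_i$ form a countable base of a separated uniformity, which is therefore metrisable \cite[Theorem 6.13]{Ke}. By Lemma~\ref{close}$(b)$, every sequence converges along $\omega$ to $\lambda(z_n)$, so the space is compact. A map between metrisable spaces is continuous as soon as it preserves $\omega$-limits, and the elements of $G$ do so.
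\end{proof}

\subsection{Induced topologies.}

Knowing the limits, we can read off the following facts.
\begin{itemize}
\item[(T1)] $EG$ is an open subspace with its CW topology. Indeed, $\lambda(z_n)\in EG$ exactly when a.e.\ $z_n$ lies in a single $\sigma\times E_\sigma$ and the sequence converges there. By local finiteness, this describes convergence in $EG$.
\item[(T2)] The map $\oE_\sigma\to\oEG$, $e\mapsto[b_\sigma,e]$, is a $G_\sigma$-equivariant embedding. It is continuous by Lemma~\ref{limit}$(b)$ and injective by Proposition~\ref{domain}. Its image lies in the closure of $O_\sigma$.
\item[(T3)] A sequence converges to $\eta\in\partial X$ exactly when $x_n\to\eta$ in $\overline X$. In particular $\partial X$ has the cone topology. Together with (T2), this shows that $EG$ is dense.
\item[(T4)] The sets $O_\sigma$ form a null family, by Lemma~\ref{limit}$(c)$.
\end{itemize}

\section{The properties of $\partial G$.}

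\subsection{Compact sets and dimension.}

\begin{prop}\label{fade}
The translates of a compact set $K\subset EG$ form a null family, and $\oEG$ is finite-dimensional.
\end{prop}

\begin{proof}
After enlarging $K$ to a connected compact set and cutting it into finitely many compact pieces, we may assume $K\subset O_v$. Let the $g_n$ be distinct. If $(g_nv)$ is not constant, the diameter of $g_nK$ tends to $0$ by (T4). If $g_nv=w$ a.e., the sets $g_nr_v(K)$ converge in $\oE_w$ to a point of $\partial G_w$. By Lemma~\ref{limit}$(b)$, the sets $g_nK$ converge to the same point.

We use the countable sum, addition and inverse limit theorems for separable metrisable spaces \cite[\S1.5, \S1.13]{En}. The space $EG\cup\bs$ is a countable union of compact sets of bounded dimension, namely the closed cells and the $\partial G_v$. The space $\overline X$ is the inverse limit of the closed balls about $o$, which have dimension at most $\dim X$. So $EG\cup\bs$ and $\partial X$ are finite-dimensional, and so is their union.
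\end{proof}

\subsection{The $\cZ$-set property.}

Throughout this subsection, $z\in\partial G$ and $U$ is a neighbourhood of $z$ in $\oEG$.

\begin{lem}\label{fill}
There is a neighbourhood $V\subset U$ of $z$ such that, for every simplex $\sigma$, every sphere in $O_\sigma\cap V$ is null-homotopic in $O_\sigma\cap U$.
\end{lem}

\begin{proof}
By (T4), if $V$ is small then all but finitely many of the $O_\sigma$ meeting $V$ lie in $U$, and these sets are contractible. So it is enough to treat a single $\sigma$.

By Lemma~\ref{limit}$(b)$, a sequence in $O_\sigma$ converges to $z$ exactly when $z\in\partial G_\sigma$ and its image under $r_\sigma$ converges to $z$. If $z\notin\partial G_\sigma$, we can take $V$ disjoint from $O_\sigma$. Otherwise choose open neighbourhoods $W'\subset W$ of $z$ in $\oE_\sigma$ such that $r_\sigma^{-1}(W)\subset U$ and $W'$ contracts in $W$. Then choose $V$ with $O_\sigma\cap V\subset r_\sigma^{-1}(W')$. The maps $r_\sigma^{-1}(W)\to W\cap E_\sigma\to W$ are homotopy equivalences, so $r_\sigma^{-1}(W')$ contracts in $r_\sigma^{-1}(W)$.
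\end{proof}

For $y\in X$, let $\mu(y)$ be the face of $\sigma_y$ spanned by the vertices $v$ with $y\in B_v$. Note that $p^{-1}(y)\subset O_{\mu(y)}$.

\begin{lem}\label{cone}
There are a point $a\in X$ and a neighbourhood $V\subset U$ of $z$ such that $O_{\mu(y)}$ meets $U$ whenever $y\in[a,x]$ and $x\in p(V\cap EG)$.
\end{lem}

\begin{proof}
Suppose not. For any choice of points $a_n$, we can then find $z_n\in EG$ over $x_n$, converging to $z$ as fast as we wish, and $y_n\in[a_n,x_n]$ such that $O_{\mu(y_n)}$ misses $U$.

If $z\in\partial X$, take $a_n$ at distance $n$ along $[o,z]$. By (T3) we may assume that $[o,x_n]$ passes within $1$ of $a_n$. Then $(y_n)$ is unbounded and lies within $1$ of $[o,x_n]$, so $y_\omega=x_\omega=z$. The fibres $p^{-1}(y_n)$ thus converge to $z$, a contradiction.

If $z\in\bs$, take all the $a_n$ equal to one point $a\in D(z)$, so that $y_\omega\in[a,x_\omega]$. If $y_\omega\notin X$, then $\ell(y_\omega)=\ell(x_\omega)=z$, and the fibres again converge to $z$. So $y_\omega\in X$. Let $b$ be the last point of $[a,x_\omega]$ in $X$; it exists because $x_\omega\notin\partial X$. Then $b\in D(z)$, by Lemma~\ref{limit}$(b)$ if $b=x_\omega$ and by Lemma~\ref{label}$(c)$ otherwise. Hence $y_\omega\in[a,b]\subset D(z)$. For a.e.\ $n$, the simplex $\mu(y_n)$ is a face of $\sigma_{y_\omega}$ and so lies in $D(z)$. By (T2), $z$ is in the closure of $O_{\mu(y_n)}$, a contradiction.
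\end{proof}

\begin{prop}\label{zset}
The space $\oEG$ is an absolute retract, and $\partial G$ is a $\cZ$-set in it.
\end{prop}

\begin{proof}
We check the last hypothesis of Lemma~\ref{bm}. Given $k$, choose neighbourhoods $U=U_{k+1}\supset\dots\supset U_0$ of $z$, each obtained from the one before by Lemma~\ref{fill}. Let $a$ and $V$ be given by Lemma~\ref{cone} for $U_0$.

Let $f:S^k\to V\cap EG$ be a map. Extend $pf$ to $h:B^{k+1}\to X$ by coning along geodesics to $a$. Triangulate $B^{k+1}$ so finely that each simplex $s$ has $h(s)\subset B_v$ for some $v$, and let $\sigma(s)$ be the simplex spanned by all such $v$. If $s'\subset s$, then $O_{\sigma(s')}\subset O_{\sigma(s)}$.

We extend $f$ so that each $j$-simplex $s$ is mapped into $O_{\sigma(s)}\cap U_j$. This already holds for $s\subset S^k$. For any other vertex $s$ we have $\sigma(s)=\mu(h(s))$, so Lemma~\ref{cone} provides a value. For a $j$-simplex with $j\ge1$, the boundary has been mapped into $O_{\sigma(s)}\cap U_{j-1}$, and Lemma~\ref{fill} provides the extension. The resulting ball lies in $U\cap EG$.

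Hence $\oEG$ is an ANR and $\partial G$ is a $\cZ$-set. Finally, $\oEG\simeq EG$ is contractible.
\end{proof}

\subsection{Proof of the main theorem.}

Section~\ref{data}, Theorem~\ref{top} and Propositions~\ref{fade} and~\ref{zset} show that $(\oEG,\partial G)$ is an $E\cZ$-structure.

Property $(ii')$ follows from (T2), which also shows that a subgroup of $G_\sigma$ has the same limit set in $\partial G_\sigma$ as in $\partial G$. By (T2) and (T4), the translates of $\oE_\sigma$, indexed by $G/G_\sigma$, form a null family. With compactness, this gives $(iii')$.

If $\bigcap g_iG_\sigma g_i^{-1}$ is infinite, it has a limit point $\xi$, and all the $g_i\sigma$ lie in $D(\xi)$. Proposition~\ref{domain} bounds their number, which gives $(iv')$.

The local condition in $(v')$ is clearly necessary. Assume that it holds. It suffices to show that any $\xi\in\bigcap_{i=1}^m\partial G_{\sigma_i}$ lies in $\Lambda(\bigcap_iG_{\sigma_i})$. Choose simplices $\tau_0,\dots,\tau_k$ of the connected complex $D(\xi)$, including all the $\sigma_i$, such that of any two consecutive ones, one is a face of the other. Put $H_j=G_{\tau_0}\cap\dots\cap G_{\tau_j}$, so that $\xi\in\Lambda H_0$. Both $H_j$ and $G_{\tau_{j+1}}$ lie in the stabiliser of the smaller of $\tau_j,\tau_{j+1}$. So the local condition shows that $\xi\in\Lambda H_j$ implies $\xi\in\Lambda H_{j+1}$. Hence $\xi\in\Lambda H_k\subset\Lambda(\bigcap_iG_{\sigma_i})$. \qed

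\section{The combination theorem for hyperbolic groups.}

We now assume the hypotheses of Theorem~\ref{hyp}. Choose finite generating sets of the local groups, by decreasing dimension of the simplices, so that the local maps send generators to generators. For a large common parameter, the Rips complexes compactified by the Gromov boundaries are $E\cZ$-structures \cite{BM,MS}. By quasiconvexity, they form a compatible $E\cZ$-complex of spaces.

Quasiconvex subgroups of a hyperbolic group are closed under finite intersection, satisfy $(*)$ and have finite height \cite{GMRS}. They also have the convergence property \cite[Proposition 1.8]{Da}. So Theorem~\ref{main} applies.

\begin{prop}\label{conv}
Let $g_n\in G$ be distinct, and put $\alpha=\lim g_ne$ and $\beta=\lim g_n^{-1}e$, where $e\in EG$. For every sequence $(z_n)$ in $\oEG$, either $\lim z_n=\beta$ or $\lim g_nz_n=\alpha$. In other words, $G$ is a convergence group on $\oEG$.
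\end{prop}

\begin{proof}
By density we may assume that $z_n=(x_n,e_n)\in EG$.

Suppose first that $(g_no)$ is unbounded. Gromov products satisfy
\[\langle x_n,g_n^{-1}o\rangle_o+\langle g_nx_n,g_no\rangle_o=d(o,g_no),\]
so one of the two terms tends to infinity. If the first does, hyperbolicity of $X$ shows that $(x_n)$ and $(g_n^{-1}o)$ define the same point of $\partial X^\omega$, whence $\lim z_n=\beta$. If the second does, then likewise $\lim g_nz_n=\alpha$.

Suppose now that $(g_no)$ is bounded. Then $g=(g_n)$ is a simplicial isometry of $X^\omega$, and $X'=g^{-1}X$ is a second convex subcomplex. Applying Lemma~\ref{limit}$(a)$ to the sequences $(g_n^{\pm1}e)$, for varying $e\in EG$, gives
\[\ell=\beta\ \text{ on }X'\setminus X,\qquad \ell\circ g=\alpha\ \text{ on }X\setminus X'.\]
If $v$ is a vertex of $X\cap X'$, then $(g_nv)$ is constant. So any two such vertices are fixed by infinitely many elements $g_m^{-1}g_n$, and $X\cap X'$ is bounded by acylindricity.

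Let $y$ be the last point of $[o,x_\omega]$ in $X\cup X'$. If there is no last point, the geodesic is a ray with a tail in $X\setminus X'$ or in $X'\setminus X$, and we take $y$ on this tail. If $y\notin X$, then $[y,x_\omega]$ misses $X$, so $\lim z_n=\ell(y)=\beta$. Symmetrically, if $y\notin X'$, then $\lim g_nz_n=\alpha$.

Finally let $y\in X\cap X'$, and let $v$ be a vertex of $\sigma_y$. Then $g_nv=w$ a.e.\ for some vertex $w$ of $X$. We may assume $x_\omega\in\st(v)$: if $x_\omega\ne y$, sliding it towards $y$ along $(y,x_\omega]$ changes neither $\lim z_n$ nor $\lim g_nz_n$, by Lemma~\ref{limit}$(a)$. Now $e_n\in E_v$ a.e., and the hyperbolic group $G_v$ is a convergence group on $\oE_v$. So $e_n\to\beta$ in $\oE_v$ or $g_ne_n\to\alpha$ in $\oE_w$. Lemma~\ref{limit}$(b)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
Given $\xi\in\partial G$, Lemma~\ref{fix} provides distinct $g_n$ with $\lim g_n\xi\ne\lim g_ne=\alpha$. Proposition~\ref{conv} forces $\beta=\xi$, so $g_n\zeta\to\alpha$ for every $\zeta\ne\xi$. Thus every point of $\partial G$ is a conical limit point.

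If $\partial G$ has at least three points, it is the limit set of a non-elementary convergence group and so is perfect. A convergence group on a perfect compact metrisable space consisting of conical limit points is hyperbolic, and the space is its Gromov boundary \cite{Bo,Tu}. Lemma~\ref{fix} excludes a single boundary point. If there are zero or two, then $G$ is finite or two-ended and the theorem is clear.

Let $H$ be an infinite local group. If $a\in G$ lies on a geodesic line of the Cayley graph with both ends in $\Lambda H$, then the diameter of $a^{-1}\Lambda H$ is at least a fixed positive constant. By $(iii')$, this leaves finitely many possibilities for $a^{-1}H$. The union of these lines is nonempty, quasiconvex and $H$-invariant, and we have shown that it lies within bounded distance of $H$. Hence $H$ is quasiconvex.
\end{proof}

\section{An example.}\label{example}

We show that $(i)$--$(iv)$ do not imply $(*)$ on all of $\cF$, so that the proviso in $(v')$ cannot be dropped. The idea is to blow up a boundary point of a hyperbolic group to an arc.

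\subsection{A lattice.}

Let $\Gamma$ be the group of isometries of $\bbH^6$ given by the matrices over $\mathbb Z[\sqrt2]$ that preserve $-\sqrt2x_0^2+x_1^2+\dots+x_6^2$ and are congruent to the identity modulo $3$. It is a torsion-free cocompact lattice. Let $P_1,P_2\cong\bbH^3$ be the subspaces with coordinates $x_0,x_1,x_2,x_3$ and $x_0,x_1,x_4,x_5$. Their stabilisers $H_1,H_2$ act cocompactly on them. We need three facts.
\begin{itemize}
\item Distinct translates of $P_i$ have disjoint closures. Indeed, if the closures of $P_i$ and $gP_i$ meet, then so do $P_i$ and $gP_i$, by $(*)$ for quasiconvex subgroups. If $s$ is the diagonal involution with fixed set $P_i$, then $sgsg^{-1}\in\Gamma$ fixes a point and so is trivial. Hence $gP_i=P_i$.
\item The boundaries of $P_1$ and $gP_2$ share at most two points, since reduction modulo $3$ shows that their linear spans meet in dimension at most two.
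\item The stabiliser $L$ of the line $P_1\cap P_2$ acts on $x_2,\dots,x_6$ through a finite group congruent to the identity modulo $3$, hence trivially. So $L=H_1\cap H_2$.
\end{itemize}
Use the upper half-space model with this line as vertical axis, so that $L$ is generated by a dilation. Take polar coordinates $(r,\theta)$, where $\theta$ lies in a closed hemisphere with equator $S^4$.

\subsection{The blow-up.}

Let $\cA$ consist of the closures of the translates of $P_1,P_2$, other than $P_1,P_2$ themselves, together with the translates of a closed ball containing a fundamental domain. This is an $L$-invariant null family of compact sets missing $0$ and $\infty$. Hence $\log r$ has uniformly bounded oscillation on its members, and the sets $\theta(A)$, indexed by $\cA/L$, form a null family.

Each $P_i$ determines a circle in $S^4$, only countably many points of which lie in $\bigcup\theta(A)$. Also $S^4\cap\bigcup\theta(A)$ is a countable union of smooth images of $2$-spheres. By general position, there is a smooth arc $\gamma\subset S^4$ from one circle to the other that misses every $\theta(A)$ and meets the circles only at its ends, orthogonally.

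Take $\varepsilon_0$ so small that, in the open hemisphere and in its intersections with $P_1$ and $P_2$, the levels $\{d(\theta,\gamma)=\varepsilon\}$ for $0<\varepsilon\le\varepsilon_0$ form a product family of open discs, and $\{d(\theta,\gamma)\ge\varepsilon_0\}$ is contractible. By nullity we can choose $\varepsilon_0>\varepsilon_1>\cdots\to0$ so that on no $A\in\cA$ does $d(\theta,\gamma)$ take both a value $\ge\varepsilon_k$ and a value $\le\varepsilon_{k+1}$. Let $u(\theta)\in[0,\infty]$ be the function of $d(\theta,\gamma)$ that equals $k$ at $\varepsilon_k$, is linear between these values, and vanishes beyond $\varepsilon_0$. Its oscillation on each $A\in\cA$ is at most $2$. Put
\[f=\min\Bigl(1,\frac{u(\theta)}{1+|\log r|}\Bigr).\]
This function is continuous on $\overline{\bbH^6}\setminus\{0,\infty\}$. The sets $f(A)$, $A\in\cA$, form a null family, and for $g\in L$ the difference $f\circ g-f$ tends to $0$ at $0$ and $\infty$.

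Let $\oE$ be the closure of $\bbH^6$ in $\overline{\bbH^6}\times[0,1]^\Gamma$ under $x\mapsto(x,(f(gx))_{g\in\Gamma})$, and let $\oE_i$ be the closure of $P_i$. The projection $\oE\to\overline{\bbH^6}$ is injective except over the countable set $\Gamma\{0,\infty\}$, where the fibres are arcs. In particular $\oE$ is finite-dimensional.

The fibre $B$ over $0$ is parametrised by $t=\lim f\in[0,1]$, and lies in both $\oE_1$ and $\oE_2$. Its points have neighbourhood bases with traces $\{r<r_0,\ |f-t|<\delta\}$ on $\bbH^6$. By the choice of $\varepsilon_0$, these traces are contractible, as are their intersections with $P_1$ and $P_2$. The same holds over $\infty$. The translates of compact sets and of the $\oE_i$ form null families, as one checks in each coordinate. By Lemma~\ref{bm}, the spaces $\oE,\oE_1,\oE_2$ are $E\cZ$-structures for $\Gamma,H_1,H_2$, once $\bbH^6$ is triangulated equivariantly with the $P_i$ as subcomplexes.

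\subsection{The complex of groups.}

Let $Y$ be a path of three edges, with vertex groups $H_1,\Gamma,\Gamma,H_2$, edge groups $H_1,\Gamma,H_2$, and the structures just built. Then $G=\Gamma$ and $X$ is a bounded tree, so $(i)$ holds. We have seen that $(iii)$ holds. Each $\cF_\sigma$ involves conjugates of at most one of $H_1,H_2$, and distinct translates of $\oE_i$ are disjoint, so $(ii)$ and $(iv)$ hold.

However, $\Lambda H_1\cap\Lambda H_2$ contains the arc $B$, whereas $\Lambda L$ has only two points, because $f$ vanishes on the axis. So $(*)$ fails in every $E\cZ$-structure for $G$ that satisfies $(ii')$.

\end{document}
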